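\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\del}{\delta}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof for one-bit circulant compressed sensing]{One-bit compressed sensing with partial Gaussian circulant matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dirksen, Jung and Rauhut that a randomly subsampled Gaussian circulant matrix has the $\ell_1/\ell_2$ restricted isometry property at small sparsity, and therefore allows uniform recovery from one-bit measurements. The proof conditions on the sampling set and uses only that this set overlaps little with its translates. Its sole external ingredients are Gaussian concentration and the Chernoff bound. One argument covers sparse vectors, effectively sparse vectors and random thresholds. At constant accuracy it reduces the number of measurements to $m\sim s\log N$, and it also applies to explicit sampling sets.
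\end{abstract}

\maketitle

\section{Introduction}

One-bit compressed sensing \cite{BoB08} asks for the reconstruction of a sparse vector $x\in\R^N$ from the signs
\[
y=\sign(Ax+\tau),
\]
where $A$ is a measurement matrix and $\tau$ is a vector of thresholds. Much of the theory assumes that $A$ has independent Gaussian entries. Dirksen, Jung and Rauhut \cite{DJR} treated a structured model, $A=R_I\Gamma_g$, in which each row of a Gaussian circulant matrix $\Gamma_g$ is kept independently with probability $m/N$.

Write $\bar A=\frac1m\sqrt{\pi/2}\,A$. For $\tau=0$, they estimate the direction of $x$ by hard thresholding,
\begin{equation}\label{HT}\tag{HT}
x^{\#}=H_s(\bar A^*y),
\end{equation}
or by the linear program of Plan and Vershynin \cite{PlV13},
\begin{equation}\label{LP}\tag{LP}
\min_{z\in\R^N}\|z\|_1\qquad\text{s.t.}\qquad \sign(Az)=y,\quad \|\bar Az\|_1=1.
\end{equation}
With Gaussian thresholds and a known bound $\|x\|_2\le R$, they estimate $x$ itself by
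\begin{equation}\label{CP}\tag{CP}
\min_{z\in\R^N}\|z\|_1\qquad\text{s.t.}\qquad \sign(Az+\tau)=y,\quad \|z\|_2\le R.
\end{equation}
All three guarantees come from one result, \cite[Theorem 5.2]{DJR}. It states that, with probability at least $1-\eta$,
\begin{equation}\label{eqn:RIP}
(1-\del)\|x\|_2\le\|\bar Ax\|_1\le(1+\del)\|x\|_2
\end{equation}
for all $s$-sparse vectors. Under stronger assumptions it gives the same for all $s$-effectively sparse vectors, even after a Gaussian column is appended to $A$.

In this paper we prove this theorem and the three recovery guarantees by an elementary argument. For $\eta=1/N$, say, our conditions read
\begin{align*}
s&\lesssim\del\sqrt{N/\log N}, & m&\gtrsim\del^{-2}s\log N &&\text{(sparse vectors)},\\
s&\lesssim\del^2\sqrt{N/\log N}, & m&\gtrsim\del^{-4}s\log N &&\text{(effectively sparse vectors)}.
\end{align*}
They are valid for all $0<\del\le1$, whereas \cite{DJR} needs further logarithmic factors unless $\del$ is small. Appendix~\ref{app} checks, for every $\eta$, that our conditions follow from those of \cite{DJR}. One correction is needed there. In the effectively sparse case, the printed lower bound on $m$ has lost terms in $\log(1/\eta)$ that appear in its proof, and the printed statement is false for very small $\eta$. We cover the full range of parameters derived in that proof.

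Our analysis is based on the \emph{overlap} of the sampling set $I\subset\Z_N$,
\[
r(I)=\max_{t\in\Z_N\setminus\{0\}}|I\cap(I+t)|.
\]
Two columns of $A$ share at most $r(I)$ Gaussian variables. Hence $g\mapsto\|Ax\|_1$ has squared Lipschitz constant at most $|I|\,\|x\|_2^2+r(I)\|x\|_1^2$. A random set has $r(I)\lesssim m^2/N+\log N$, and Gaussian concentration is then strong enough for a union bound over a grid. Rounding to the grid finishes the proof, because the rounding error is itself a convex combination of short grid points. The final section records what this gives for deterministic sampling.

\section{Related work}

{\bf The original proof.} The only earlier proof that we know is the one in \cite{DJR}. It compares $\frac1m\|Ax\|_1$ with $\frac1N\|\Gamma_gx\|_1$ on a net. This comparison uses symmetrization of tail probabilities, estimates for medians, and the inequalities of Hoeffding and Hanson--Wright. Both the comparison and the extension beyond the net need an upper $\ell_2$ restricted isometry bound, which comes from the generic chaining theorem for chaos processes of Krahmer, Mendelson and Rauhut \cite{KMR14}. The argument is then adapted to effectively sparse vectors, using Sudakov's inequality, and adapted again to the extra column. None of these tools is needed below. We retain the idea of applying Gaussian concentration to an $\ell_1$-norm, which \cite[Lemma 5.1]{DJR} does for the full matrix $\Gamma_g$.

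{\bf Other results on circulant matrices.} Dirksen and Stollenwerk \cite{DiS18} obtained optimal variance bounds for binary embeddings of sparse vectors by sampling at dyadic integers. These have distinct differences, so this is a precursor of our use of $r(I)$. Dirksen, Mendelson and Stollenwerk \cite{DMS22} proved concentration of $\|R_I\Gamma_gx\|_1$ for fixed $I$ when the Fourier transform of $x$ is well spread, which they arrange by further randomizing the matrix. Random subsampling also underlies the unquantized recovery bounds in \cite{MRW18} and the robust one-bit guarantees in \cite{DiM23}. The latter concern dithered measurements and a different recovery program.

{\bf Discretization and counting.} Deriving a restricted isometry property from pointwise concentration and a net is standard, see \cite{BDD08}. Lattice points in an $\ell_1$-ball are familiar from Maurey's empirical method \cite{Pis81}. The decomposition into sparse vectors of a vector with bounded $\ell_1$- and $\ell_\infty$-norms was exploited by Cai and Zhang \cite{CaZ14}. Lemma~\ref{lem:round} combines these two devices. The count of disjoint pairs in Lemma~\ref{lem:overlap} is an instance of the disjointness argument of Erd\H{o}s and Tetali \cite{ErT90}.

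{\bf From isometry to recovery.} It was Foucart \cite{Fou17} who observed that \eqref{eqn:RIP} yields guarantees for \eqref{HT} and \eqref{LP}. Treating thresholds as an extra coordinate goes back to \cite{KSW16,BFN17}. Lemma~\ref{lem:rec} follows these works and \cite[Lemma 4.6]{DJR}. We prove it to keep the paper self-contained.

\section{Notation}

Throughout, $N\ge2$ and $s\ge1$ are integers, $0<m\le N$ and $0<\del,\eta\le1$. The symbol $\lesssim$ hides an absolute constant. Square brackets denote concatenation, and $H_s$ keeps $s$ entries of largest modulus and sets the others to zero.

Let $g,h$ be standard Gaussian vectors indexed by $\Z_N$, and let $I\subset\Z_N$ contain each element independently with probability $m/N$. We take $g,h,I$ independent. With $\Gamma_g=(g_{j-i})_{i,j\in\Z_N}$ and $R_I$ the restriction to the rows in $I$, put
\[
A=R_I\Gamma_g,\qquad B=R_I[\Gamma_g\ h],\qquad
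\bar A=\frac1m\sqrt{\frac\pi2}\,A,\qquad \bar B=\frac1m\sqrt{\frac\pi2}\,B.
\]
In $\R^N$ or $\R^{N+1}$, according to context, consider the sets
\[
S_s=\{x:|\supp x|\le s,\ \|x\|_2\le1\}\ \subset\ K_s=\{x:\|x\|_1\le\sqrt s,\ \|x\|_2\le1\}.
\]
The distortion of a matrix $M$ on a set $T$ is
\[
\Delta(M,T)=\sup_{x\in T}\big|\,\|Mx\|_1-\|x\|_2\big|.
\]
The bound $\Delta(M,S_s)\le\del$ is the property called $\operatorname{RIP}_{1,2}(s,\del)$ in \cite{DJR}. By homogeneity, $\Delta(M,K_s)\le\del$ implies $\operatorname{RIP}^{\rm eff}_{1,2}(s,\del)$, which requires \eqref{eqn:RIP} for $M$ and all \emph{$s$-effectively sparse} vectors, i.e., those with $\|x\|_1\le\sqrt s\|x\|_2$. Since $Ax=B[x,0]$, either bound for $\bar B$ implies the same bound for $\bar A$.

\section{Recovery from RIP$_{1,2}$-bounds}

Our assumptions involve a parameter $d$, which equals $s$ for sparse vectors and $s/\del^2$ for effectively sparse vectors. Set
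\[
L=\log(1/\eta),\qquad D=d\log N+L.
\]
For a sufficiently large absolute constant $C$, we will assume that
\begin{equation}\label{cond}
N\ge C\del^{-2}sD,\qquad m\ge C\del^{-2}D,\qquad m^2\ge C\del^{-2}sLD.
\end{equation}
Multiplying $s$ or $\del$ by a fixed factor only affects the value of $C$. The following statement contains Theorems 4.1, 4.2 and 4.5 of \cite{DJR}, in the sense explained in Appendix~\ref{app}.

\begin{theorem}\label{thm:rec}
Each of the following holds with probability at least $1-\eta$.
\begin{enumerate}
\item[(i)] Assume \eqref{cond} with $d=s$ and let $\tau=0$. For every $s$-sparse unit vector $x$, the output of \eqref{HT} satisfies $\|x-x^\#\|_2\le\sqrt\del$.
\item[(ii)] Assume \eqref{cond} with $d=s/\del^2$ and let $\tau=0$. For every $s$-effectively sparse unit vector $x$, every solution of \eqref{LP} satisfies $\|x-x^\#\|_2\le\sqrt\del$.
\item[(iii)] Assume \eqref{cond} with $d=s/\del^2$ and let $\tau=\rho R_Ih$, where $\rho=R\sqrt{\pi/2}>0$. For every $s$-effectively sparse $x$ with $\|x\|_2\le R$, every solution of \eqref{CP} satisfies $\|x-x^\#\|_2\le R\sqrt\del$.
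\end{enumerate}
\end{theorem}

The sign constraints in \eqref{LP} and \eqref{CP} may also be read as weak inequalities. We only use that $\|u+v\|_1=\|u\|_1+\|v\|_1$ whenever $u_iv_i\ge0$ for all $i$.

\begin{lemma}\label{lem:rec}
Let $\del\le1/2$. The error bounds in {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold with an extra factor $11$ whenever, respectively,
\[
\Delta(\bar A,S_{2s})\le\del,\qquad \Delta(\bar A,K_s)\le\del,\qquad \Delta(\bar B,K_{4s})\le\del.
\]
\end{lemma}

\begin{proof}
(i) Let $w$ agree with $\bar A^*y$ on $\supp x\cup\supp x^\#$ and vanish elsewhere. Then
\[
\|w\|_2^2=\langle y,\bar Aw\rangle\le(1+\del)\|w\|_2,\qquad \langle w,x\rangle=\|\bar Ax\|_1\ge1-\del.
\]
Hence $\|w-x\|_2^2\le(1+\del)^2-2(1-\del)+1\le5\del$. As $x^\#$ is a best $s$-sparse approximation of $w$, we get $\|x-x^\#\|_2\le2\|x-w\|_2\le2\sqrt{5\del}$.

(ii) Put $a=\|\bar Ax\|_1\in[1-\del,1+\del]$ and $w=ax^\#$. Since $x/a$ is feasible, $\|w\|_1\le\sqrt s$. Thus both $v=w$ and $v=(x+w)/2$ satisfy $\|v\|_1\le\sqrt s$ and $\|\bar Av\|_1=a$. Applying the hypothesis to $v/\max\{1,\|v\|_2\}\in K_s$ gives
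\[
1-2\del\le\|v\|_2\le\frac{1+\del}{1-\del}\le1+4\del.
\]
By the parallelogram identity,
\[
\|x-w\|_2^2\le2+2(1+4\del)^2-4(1-2\del)^2\le40\del.
\]
Finally, $\|w-x^\#\|_2=|1-1/a|\,\|w\|_2\le6\del$, and $\sqrt{40\del}+6\del\le11\sqrt\del$.

(iii) Let $p=[x,\rho]$ and $q=[x^\#,\rho]$, so that $Bp$ and $Bq$ have the same signs. Both $p$ and $q$ have Euclidean norm in $[\rho,\sqrt2\rho]$, and $\|q\|_1\le\|p\|_1\le2\sqrt s\rho$. Their normalizations $\hat p,\hat q$ therefore lie in $K_{4s}$, and so does $v=(\hat p+\hat q)/2$. It follows that
\[
\|v\|_2\ge\|\bar Bv\|_1-\del=\tfrac12\big(\|\bar B\hat p\|_1+\|\bar B\hat q\|_1\big)-\del\ge1-2\del,
\]
whence $\|\hat p-\hat q\|_2^2=4-4\|v\|_2^2\le16\del$. The triangle with vertices $0,p,q$ has base $\|x-x^\#\|_2$ and height at least $\rho$. Computing its area in two ways yields
\[
\rho\|x-x^\#\|_2\le\|p\|_2\|q\|_2\sin\angle(p,q)\le2\rho^2\|\hat p-\hat q\|_2.
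\]
So $\|x-x^\#\|_2\le8\rho\sqrt\del\le11R\sqrt\del$.
\end{proof}

\section{Proof of the RIP$_{1,2}$-bounds}

We use two classical inequalities. If $\xi$ is a standard Gaussian vector and $F$ is $\sigma$-Lipschitz for the Euclidean norm, then \cite[Theorem 5.6]{BLM13}
\begin{equation}\label{eqn:gauss}
\bP\big(|F(\xi)-\E F(\xi)|>t\big)\le2e^{-t^2/(2\sigma^2)},\qquad t>0.
\end{equation}
The Chernoff bound for the binomial variable $|I|$ reads
\begin{equation}\label{eqn:chernoff}
\bP\big(\big||I|-m\big|>\del m\big)\le2e^{-\del^2m/3}.
\end{equation}
The key observation concerns a fixed sampling set.

\begin{lemma}\label{lem:conc}
Fix a nonempty $I\subset\Z_N$ and $x\in K_s\subset\R^{N+1}$. Then
\[
\bP_{g,h}\Big(\Big|\|\bar Bx\|_1-\frac{|I|}m\|x\|_2\Big|>\del\Big)\le2\exp\Big(-\frac{\del^2m^2}{\pi(|I|+s\,r(I))}\Big).
\]
\end{lemma}

\begin{proof}
Regard $F(\xi)=\|Bx\|_1$ as a seminorm of $\xi=[g,h]$. Each row of $B$ consists of distinct coordinates of $\xi$, so $\E F(\xi)=\sqrt{2/\pi}\,|I|\,\|x\|_2$.

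The $j$-th column of $B$ also consists of distinct coordinates of $\xi$. Let $I_j$ be the set of their indices. For a column of $A$ we have $I_j=j-I$, and the last column shares no coordinate with the others. Hence $|I_j|=|I|$ and $|I_j\cap I_k|\le r(I)$ for $j\ne k$. With $w=\sum_j|x_j|1_{I_j}$, the triangle and Cauchy--Schwarz inequalities give
\[
F(\xi)\le\sum_j|x_j|\sum_{l\in I_j}|\xi_l|\le\|w\|_2\|\xi\|_2.
\]
Being a seminorm, $F$ is therefore $\|w\|_2$-Lipschitz, and
\[
\|w\|_2^2=\sum_{j,k}|x_j||x_k|\,|I_j\cap I_k|\le|I|\,\|x\|_2^2+r(I)\|x\|_1^2\le|I|+s\,r(I).
\]
Now apply \eqref{eqn:gauss} with $t=\sqrt{2/\pi}\,\del m$.
\end{proof}

Next we show that a random set has small overlap.

\begin{lemma}\label{lem:overlap}
For every integer $\ell\ge e^2m^2/N$ we have $\bP(r(I)\ge3\ell)\le Ne^{-\ell}$.
\end{lemma}

\begin{proof}
Fix $t\ne0$. Each of the $N$ pairs $\{i,i+t\}$, $i\in\Z_N$, meets at most two others. If $|I\cap(I+t)|\ge3\ell$, we can thus greedily select $\ell$ disjoint pairs contained in $I$. The probability that such pairs exist is at most
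\[
\binom N\ell\Big(\frac mN\Big)^{2\ell}\le\Big(\frac{em^2}{N\ell}\Big)^\ell\le e^{-\ell}.
\]
Take a union bound over $t$.
\end{proof}

The last ingredient is deterministic. It shows that no estimate on the matrix is needed away from a grid.

\begin{lemma}\label{lem:round}
Let $T\subset\R^n$ be $S_s$ or $K_s$, let $k\ge s$ be an integer, and put $G=T\cap\frac{\sqrt s}k\Z^n$. Every matrix $M$ with $n$ columns satisfies
\[
\Delta(M,T)\le2\Delta(M,G)+2\sqrt{s/k}.
\]
\end{lemma}

\begin{proof}
Let $a=\sqrt s/k$ and $x\in T$. Rounding each entry of $x$ towards zero to a multiple of $a$ gives a point $z\in G$. The error $x-z$ lies in the polytope
\[
P=\{v:\ \supp v\subset\supp x,\ \|v\|_\infty\le a,\ \|v\|_1\le ka\}.
\]
Every $v\in P$ has $\|v\|_2^2\le\|v\|_\infty\|v\|_1\le s/k\le1$, so $P\subset T$.

The vertices of $P$ have entries in $\{0,\pm a\}$. Indeed, if two entries of $v\in P$ have modulus in $(0,a)$, we can shift mass between them in either direction. If exactly one does, then $\|v\|_1<ka$ and we can move that entry in either direction. Hence all vertices belong to $G$, and convexity gives $\|M(x-z)\|_1\le\sqrt{s/k}+\Delta(M,G)$. The claim now follows from
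\[
\big|\|Mx\|_1-\|x\|_2\big|\le\big|\|Mz\|_1-\|z\|_2\big|+\|M(x-z)\|_1+\|x-z\|_2.\qedhere
\]
\end{proof}

We can now prove the main theorem, the counterpart of \cite[Theorem 5.2]{DJR}. Applied with $4s$ and $\del/121$ in place of $s$ and $\del$, and combined with Lemma~\ref{lem:rec}, it yields Theorem~\ref{thm:rec}.

\begin{theorem}\label{thm:RIP}
Let $(T,d)$ be either $(S_s,s)$ or $(K_s,s/\del^2)$, and assume \eqref{cond}. Then $\Delta(\bar B,T)\le\del$ with probability at least $1-\eta$. On this event, $\bar A$ and $\bar B$ satisfy $\operatorname{RIP}_{1,2}(s,\del)$ in the first case and $\operatorname{RIP}^{\rm eff}_{1,2}(s,\del)$ in the second.
\end{theorem}

\begin{proof}
After rescaling $\del$, it suffices to prove $\Delta(\bar B,T)\le6\del$ for $\del\le1/6$. Note that $D\ge\log(2/\eta)$.

Apply \eqref{eqn:chernoff}, and Lemma~\ref{lem:overlap} with $\ell=\lceil e^2m^2/N+\log(3N/\eta)\rceil$. With probability at least $1-2\eta/3$ we have $\big||I|-m\big|\le\del m$ and
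\[
|I|+s\,r(I)\lesssim\frac{sm^2}N+m+sL+s\log N.
\]
The three conditions in \eqref{cond} say precisely that the first three terms on the right are each at most $\del^2m^2/(CD)$. The last term satisfies $s\log N\le D\le m$. Thus
\begin{equation}\label{eqn:goodI}
\big||I|-m\big|\le\del m,\qquad |I|+s\,r(I)\lesssim\frac{\del^2m^2}{CD},
\end{equation}
with an implied constant independent of $C$. Fix such a set $I$. By Lemma~\ref{lem:conc}, there is an absolute constant $c>0$ such that
\[
\bP_{g,h}\big(\big|\|\bar Bx\|_1-\|x\|_2\big|>2\del\big)\le2e^{-cCD}\qquad\text{for each }x\in T.
\]

Let $G$ be the grid of Lemma~\ref{lem:round} with $k=\lceil s/\del^2\rceil$. As $s/\del^2\le m\le N$, we have $k\le N$. A point of $G$ is $\sqrt s/k$ times an integer vector of $\ell_1$-norm at most $k$. For either choice of $T$, this vector has at most $\lceil d\rceil$ nonzero entries, all in $[-N,N]$. Therefore
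\[
|G|\le\big((N+1)(2N+1)\big)^{\lceil d\rceil}\le N^{8d}\le e^{8D}.
\]
For large $C$, a union bound shows that $\Delta(\bar B,G)\le2\del$ except with probability at most $2e^{(8-cC)D}\le\eta/3$. Lemma~\ref{lem:round} then gives $\Delta(\bar B,T)\le6\del$.
\end{proof}

\section{A further application}

The randomness of $I$ entered only through \eqref{eqn:goodI}, so the proof also covers deterministic sampling.

\begin{corollary}
Theorems~\ref{thm:rec} and~\ref{thm:RIP} remain true for a fixed set $I\subset\Z_N$ of size $m$ if \eqref{cond} is replaced by
\[
m\ge C\del^{-2}D,\qquad m^2\ge C\del^{-2}s\,r(I)\,D.
\]
\end{corollary}

\begin{proof}
These conditions give \eqref{eqn:goodI} and $s/\del^2\le m\le N$. The rest of the proof is unchanged.
\end{proof}

If $r(I)\le1$, the first condition implies the second. For an explicit example, let $p$ be an odd prime with $4p^2\le N$. The set
\[
I=\{2pi+(i^2\bmod p):0\le i<p\}\subset[0,2p^2)
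\]
has distinct nonzero differences in $\Z$ \cite{ErT41}, and hence in $\Z_N$. Sampling at any $m\gtrsim\del^{-2}(s\log N+\log(1/\eta))$ of its $p$ points therefore yields $\operatorname{RIP}_{1,2}(s,\del)$ with probability at least $1-\eta$.

\appendix

\section{Comparison of the hypotheses}\label{app}

Theorem numbers and hypotheses quoted from \cite{DJR} refer to the arXiv version of October 2017. Its sparsity assumptions force $s\le\sqrt N$, so $\log(eN/s)$ is comparable to $\log N$. We check in each case that, for some $\gamma\ge1$,
\begin{equation}\label{eqn:gamma}
N\gtrsim\del^{-2}sD,\qquad m\gtrsim\gamma\del^{-2}D,\qquad m\gtrsim sL/\gamma.
\end{equation}
Multiplying the last two inequalities shows that \eqref{eqn:gamma} implies \eqref{cond}.

{\bf Sparse vectors ($d=s$).} The assumption $s\lesssim\min\{\del\sqrt{N/\log N},\del^2N/L\}$ of \cite[Theorem 4.1]{DJR} is the first inequality in \eqref{eqn:gamma}. Put $\lambda=\log(s)\sqrt{\log N}$. If $\del\lambda\le1$, that theorem assumes $m\gtrsim\del^{-2}s\log(eN/(s\del\eta))$, which gives \eqref{eqn:gamma} with $\gamma=1$. If $\del\lambda>1$, it assumes
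\[
m\gtrsim\del^{-1}\max\{\lambda s\log N,\ sL/\lambda,\ \lambda L\},
\]
which gives \eqref{eqn:gamma} with $\gamma=\del\lambda$.

{\bf Effectively sparse vectors ($d=s/\del^2$).} For both $A$ and $B$, the proof of \cite[Theorem 5.2]{DJR} arrives at the conditions
\begin{align*}
N&\gtrsim(1+\kappa)^2\del^{-4}s^2\log(eN/s)+\del^{-2}sL,\\
m&\gtrsim(1+\kappa)^4\del^{-4}s\log(eN/s)+(1+\kappa)^2\del^{-2}L,\\
m&\gtrsim\kappa^{-2}s\big(\log^2(s)\log^2(N)+L\big),
\end{align*}
and then chooses some $\kappa\ge1$. For every such choice, they give \eqref{eqn:gamma} with $\gamma=\kappa^2$.

{\bf The printed form of the last conditions.} The hypotheses printed in \cite[Theorem 4.2]{DJR}, and inherited by Theorems 4.5 and 5.2 there, omit some of the terms containing $L$. For $\del\le\lambda^{-1/2}$ they amount to
\begin{equation}\label{eqn:printed}
N\gtrsim\del^{-4}s^2\log N+\del^{-2}sL,\qquad m\gtrsim\del^{-4}s\log N.
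\end{equation}
For $\del>\lambda^{-1/2}$ they include
\[
N\gtrsim\del^{-8/3}s^2\log^2N+\del^{-2}sL,\qquad m\gtrsim\del^{-4/3}\lambda^{4/3}s\log N.
\]
These again imply \eqref{eqn:printed}, because $\del^{-4}<\lambda^2\le\log^3N$. If $L\lesssim\del^{-2}\log N$, then $sL\lesssim D\lesssim\del^{-2}s\log N$, so \eqref{eqn:printed} gives \eqref{eqn:gamma} with $\gamma=1$. In particular, the printed hypotheses suffice for polynomially small $\eta$.

They cannot suffice for every $\eta$. For large $N$ they allow $s=2$, $\del=1/\log N$, $m\sim\log^5N$ and $\eta=e^{-\sqrt N}$. But then $I$ is empty with probability $(1-m/N)^N\ge e^{-2m}>\eta$.

\end{document}
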